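\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for tangential polygons]{A Short Proof of the Quantitative P\'olya--Szeg\H{o} Theorem for Tangential Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ denote torsional rigidity, let $P$ be a tangential $N$-gon, and let $R_N$ be the regular $N$-gon of the same area. Gui, Hu, and Li bounded $T(R_N)-T(P)$ from below by the sum of an angular deficit and a perimeter deficit. The main difficulty in their theorem is the concavity, in the angle, of a corrected mixed torsional rigidity of right triangles. We show that this function is an infimum of elementary concave functions. The argument consists of one orthogonal decomposition, one Cauchy--Schwarz inequality, one polynomial test function, and one second derivative. It also gives an explicit angular stability constant, which remains valid near degenerate polygons.
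\end{abstract}

\maketitle

\section{Introduction}

The torsional rigidity of a bounded Lipschitz domain $\Omega\subset\R^2$ is
\begin{equation}\label{eq:T}
T(\Omega)=\max_{v\in H_0^1(\Omega)}\int_\Omega\bigl(2v-|\nabla v|^2\bigr).
\end{equation}
P\'olya and Szeg\H{o} \cite{PS} conjectured that, among $N$-gons of a given area, $T$ is largest for the regular one. Gui, Hu, and Li \cite{GHL} proved a quantitative form of this statement for \emph{tangential} polygons, that is, convex polygons whose sides all touch one inscribed circle. A Robin version followed in \cite{GHLY}. For general polygons, Bogosel, Bucur, and Fragal\`a proved local maximality \cite{BBFlocal}, and proofs of the full conjecture have since been given by Wang \cite{Wang} and by Bogosel, Bucur, and Fragal\`a \cite{BBFglobal}. The purpose of this note is to give a short, self-contained proof of the main theorem of \cite{GHL}.

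To state it, let $D_a=\{(x,y):0<x<1,\ 0<y<ax\}$ for $a>0$, and let $V_a$ be the space of functions in $H^1(D_a)$ with zero trace on the side $x=1$. Put
\begin{equation}\label{eq:h}
h(a)=\max_{v\in V_a}\int_{D_a}\bigl(2v-|\nabla v|^2\bigr),
\qquad
g(\alpha)=h(\tan\alpha)-\frac18\tan\alpha .
\end{equation}
If $P$ is a tangential $N$-gon with interior angles $\pi-2\alpha_i$, then $0<\alpha_i<\pi/2$ and $\sum_i\alpha_i=\pi$. We write $L(P)$ for its perimeter, $a_i=\tan\alpha_i$, and $a_*=\tan(\pi/N)$. The \emph{angular deficit} of $P$ is
\[
\cD(P)=Ng\Bigl(\frac\pi N\Bigr)-\sum_{i=1}^Ng(\alpha_i)
=N\Bigl(h(a_*)-\frac{a_*}8\Bigr)-\sum_{i=1}^N\Bigl(h(a_i)-\frac{a_i}8\Bigr).
\]

\begin{theorem}[Quantitative P\'olya--Szeg\H{o} inequality]\label{thm:main}
Suppose that $P$ is a tangential $N$-gon of inradius $r$, where $N\ge3$, and that $R_N$ is the regular $N$-gon of the same area. Then
\begin{equation}\label{eq:main}
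T(R_N)-T(P)\ge2r^4\left[\cD(P)+\frac{Na_*}{16}\left(\frac{L(P)^2}{L(R_N)^2}-1\right)^2\right]
\end{equation}
and
\begin{equation}\label{eq:angular}
\cD(P)\ge\frac{\pi^3}{120N^3}\sum_{i=1}^N\Bigl(\alpha_i-\frac\pi N\Bigr)^2.
\end{equation}
Each of the two terms in the bracket in \eqref{eq:main} is zero when $P$ is regular and positive otherwise. In particular, if a compact interval $J\subset(0,\pi/2)$ contains $\pi/N$, then, with $c_J=(\min J)^3/60$,
\begin{equation}\label{eq:stability}
T(R_N)-T(P)\ge2r^4\left[\frac{c_J}2\sum_{i=1}^N\Bigl(\alpha_i-\frac\pi N\Bigr)^2+\frac{Na_*}{16}\left(\frac{L(P)^2}{L(R_N)^2}-1\right)^2\right].
\end{equation}
\end{theorem}

This contains all of \cite[Theorem~1.1]{GHL}. There, \eqref{eq:stability} is proved with a constant obtained by compactness, under the additional assumption that every $\alpha_i$ lies in $J$. As in \cite{GHL}, omitting the angular term leaves a purely geometric bound.

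\begin{corollary}\label{cor:perimeter}
If $P$ and $R_N$ are as above and have area $A$, then
\[
T(R_N)-T(P)\ge\frac{A^2}{8N\tan(\pi/N)}\left(1-\frac{L(R_N)^2}{L(P)^2}\right)^2 .
\]
Hence $T(P)<T(R_N)$ unless $P$ is regular.
\end{corollary}

The substance of Theorem \ref{thm:main} is the concavity of $g$. In \cite{GHL} it is proved by splitting off the kernel of a quadratic form, representing $h$ through Galerkin or spectral measures, estimating two moments of these measures, and integrating a two-variable kernel inequality. Concavity of the different function $\alpha^2\cot^2\alpha\,h(\tan\alpha)$ is proved in \cite[Theorem~8]{BBFlocal} by a direct variational argument, with estimates of derivatives on three ranges of angles. Wang \cite{Wang} obtains the concavity of that function, with an explicit curvature bound, from a dual formula in terms of fluxes. Duality has thus been applied to these triangles before, and we claim no novelty for that idea.

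Our observation is that the dual problem, written as a Rayleigh quotient of stream functions, gives
\begin{equation}\label{eq:envelope}
g(\alpha)=-\frac1{48}\sup_{(\theta,\kappa)\in\Lambda}
\left(2\tan\alpha+\frac{\theta\tan\alpha}{1+\kappa\tan^2\alpha}\right)
\end{equation}
for a fixed set $\Lambda\subset[0,1]^2$, and that every function under the supremum is convex on all of $(0,\pi/2)$. We therefore never differentiate $h$ or an extremal function, and we need no spectral theory and no division into ranges of angles.

The remaining ingredients are borrowed. The dual principle is classical (see \cite{PS}), and proving convexity by transplanting test functions goes back to P\'olya and Schiffer \cite{PSch}. The function $g$, the reduction to cells, and the concluding algebra are those of \cite{GHL}. The weights $t-x$ and $t-x/2$ used below, and the rational function in \eqref{eq:envelope} with $\theta=1$, also occur there.

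Section \ref{sec:cells} recalls the reduction to cells, Section \ref{sec:concavity} proves \eqref{eq:envelope} and the concavity of $g$, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Reduction to mixed cells}\label{sec:cells}

The segments from the incenter of $P$ to the vertices and to the points of tangency cut $P$ into $2N$ right triangles, which we call cells. The two cells at the $i$th vertex are copies of $rD_{a_i}$, in which the side $x=r$ lies on $\partial P$. Adding their areas and their outer sides, we find
\begin{equation}\label{eq:geometry}
|P|=r^2S,\qquad L(P)=2rS,\qquad\text{where } S=\sum_{i=1}^Na_i .
\end{equation}

\begin{proposition}[{\cite[Proposition~2.1]{GHL}}]\label{prop:cells}
We have $T(P)\le2r^4\sum_{i}h(a_i)$, with equality if $P$ is regular.
\end{proposition}

\begin{proof}
Let $v\in H_0^1(P)$. By \eqref{eq:h} and scaling, the integral of $2v-|\nabla v|^2$ over a copy of $rD_{a_i}$ is at most $r^4h(a_i)$. Summing over the cells proves the inequality.

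If $P$ is regular, place a copy of the rescaled maximizer for $h(a_*)$ on each cell. Neighboring cells are mirror images in their common side, so the traces agree there. The resulting function belongs to $H_0^1(P)$ and gives the value $2Nr^4h(a_*)$ in \eqref{eq:T}.
\end{proof}

\section{Angular concavity by duality}\label{sec:concavity}

\begin{theorem}\label{thm:concavity}
The function $\alpha\mapsto g(\alpha)+\alpha^5/480$ is concave on $(0,\pi/2)$. In addition, $h(a)\ge a/16$ for all $a>0$.
\end{theorem}

\subsection*{Step 1: The dual formula}

Let $W_a$ be the space of functions in $H^1(D_a)$ with zero trace on the sides $y=0$ and $y=ax$, and write $\nabla^\perp\psi=(-\psi_y,\psi_x)$. We use the standard orthogonal decomposition
\begin{equation}\label{eq:helmholtz}
L^2(D_a;\R^2)=\nabla V_a\oplus\nabla^\perp W_a .
\end{equation}
For completeness, here is its proof. The space $\nabla V_a$ is closed by Poincar\'e's inequality. Let $Q=(-1,1)\times(-1,a+1)$. Restrictions of functions in $C_c^\infty(Q)$ are dense in $V_a$: extend by zero across $x=1$, contract slightly towards the origin, and smooth. So a field $F$ is orthogonal to $\nabla V_a$ if and only if its extension by zero is divergence free in $Q$. On a rectangle, the divergence-free $L^2$ fields are exactly the fields $\nabla^\perp\psi$ with $\psi\in H^1(Q)$ \cite[Chapter~I, Theorem~3.1]{GR}. Since $Q\setminus\overline{D_a}$ is connected, we may normalize $\psi$ to vanish there. Such functions $\psi$ are precisely the zero extensions of the elements of $W_a$, and \eqref{eq:helmholtz} follows.

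On the fixed triangle $D=D_1$ we use coordinates $(x,t)$. For $\psi\in W=W_1$, set
\[
I(\psi)=\int_D\psi,\qquad X(\psi)=\int_D\psi_x^2,\qquad Y(\psi)=\int_D\psi_t^2 .
\]
Note that $Y(\psi)>0$ if $\psi\ne0$, because $\psi$ vanishes on $t=0$.

\begin{lemma}\label{lem:dual}
For every $a>0$,
\begin{equation}\label{eq:dual}
h(a)=\frac a{12}-\sup_{0\ne\psi\in W}\frac{a\,I(\psi)^2}{Y(\psi)+a^2X(\psi)} .
\end{equation}
\end{lemma}

\begin{proof}
Consider the field $\sigma=(y/a-x,\,0)$ on $D_a$. Integration by parts, in $x$ for $v\in V_a$ and in $y$ for $\psi\in W_a$, gives
\[
\int_{D_a}\sigma\cdot\nabla v=\int_{D_a}v,
\qquad
\int_{D_a}\sigma\cdot\nabla^\perp\psi=\frac1a\int_{D_a}\psi .
\]
By the first identity and \eqref{eq:h}, the projection of $\sigma$ onto $\nabla V_a$ has squared norm $h(a)$. By the second, its projection onto $\nabla^\perp W_a$ has squared norm
\[
\sup_{0\ne\psi\in W_a}\frac{\bigl(a^{-1}\int_{D_a}\psi\bigr)^2}{\int_{D_a}|\nabla\psi|^2}
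=\sup_{0\ne\psi\in W}\frac{I(\psi)^2}{aX(\psi)+a^{-1}Y(\psi)},
\]
where we substituted $y=at$. By \eqref{eq:helmholtz}, the two squared norms add up to $\int_{D_a}|\sigma|^2=a/12$.
\end{proof}

\subsection*{Step 2: Restricting the parameters}

\begin{lemma}\label{lem:parameters}
There is a nonempty set $\Lambda\subset[0,1]^2$, independent of $a$, such that
\begin{equation}\label{eq:parameters}
h(a)=\frac a{12}-\frac1{48}\sup_{(\theta,\kappa)\in\Lambda}\frac{\theta a}{1+\kappa a^2}
\qquad(a>0).
\end{equation}
\end{lemma}

\begin{proof}
To each nonzero $\psi\in W$ assign the nonnegative numbers
\[
\theta=\frac{48\,I(\psi)^2}{Y(\psi)},\qquad\kappa=\frac{X(\psi)}{Y(\psi)}.
\]
The quotient in \eqref{eq:dual} is then $\frac1{48}\,\theta a/(1+\kappa a^2)$. We always have $\theta\le1$, since integration by parts in $t$ and the Cauchy--Schwarz inequality give
\[
I(\psi)^2=\left(\int_D\Bigl(\frac x2-t\Bigr)\psi_t\right)^2
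\le Y(\psi)\int_D\Bigl(\frac x2-t\Bigr)^2=\frac{Y(\psi)}{48}.
\]
The function $\psi=t(x-t)$ has $I=1/24$ and $X=Y=1/12$, so it yields the pair $(\theta,\kappa)=(1,1)$. Any pair with $\kappa>1$ satisfies
\[
\frac{\theta a}{1+\kappa a^2}\le\frac a{1+a^2}\qquad\text{for all }a>0,
\]
so it is dominated by $(1,1)$ and can be left out of the supremum. Take $\Lambda$ to be the set of remaining pairs.
\end{proof}

\subsection*{Step 3: A second derivative and the proof of Theorem \ref{thm:concavity}}

\begin{proof}[Proof of Theorem \ref{thm:concavity}]
From \eqref{eq:parameters} we read off $h(a)\ge a/12-a/48=a/16$. Subtracting $a/8$ from \eqref{eq:parameters} gives \eqref{eq:envelope}, that is,
\[
g=-\frac1{48}\sup_{(\theta,\kappa)\in\Lambda}f_{\theta,\kappa},
\qquad
f_{\theta,\kappa}(\alpha)=2a+\frac{\theta a}{1+\kappa a^2},\quad a=\tan\alpha .
\]
Since $da/d\alpha=1+a^2$,
\begin{align*}
f_{\theta,\kappa}'(\alpha)&=(1+a^2)\left[2+\theta\,\frac{1-\kappa a^2}{(1+\kappa a^2)^2}\right],\\
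f_{\theta,\kappa}''(\alpha)&=2a(1+a^2)\left[2-\theta\,\frac{3\kappa(1+a^2)-1-\kappa^2a^2}{(1+\kappa a^2)^3}\right].
\end{align*}
As $0\le\kappa\le1$, the last numerator is at most $\kappa(2+3a^2)$, while the denominator is at least $1+3\kappa a^2$. The fraction is therefore at most
\[
\frac{\kappa(2+3a^2)}{1+3\kappa a^2}\le\frac{2+3a^2}{1+3a^2}=2-\frac{3a^2}{1+3a^2}.
\]
This upper bound is positive and $0\le\theta\le1$, so
\[
f_{\theta,\kappa}''(\alpha)\ge\frac{6a^3(1+a^2)}{1+3a^2}\ge2a^3\ge2\alpha^3 .
\]
Thus each function $f_{\theta,\kappa}(\alpha)-\alpha^5/10$ is convex on $(0,\pi/2)$. Their supremum is then convex too, and it equals $-48\bigl(g(\alpha)+\alpha^5/480\bigr)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:dual} has a geometric reading, which we do not need. Reflection in the line $x=1$ turns it into $h(a)=a/12-T(\triangle_a)/(2a^2)$, where $\triangle_a$ is the isosceles triangle with base $2$ and height $a$. For $a=\sqrt3$ this triangle is equilateral and $T(\triangle_a)=\sqrt3/20$, whence $h(\sqrt3)=3\sqrt3/40$. Proposition \ref{prop:cells} then returns the classical value $9\sqrt3/20$ for the equilateral triangle of inradius $1$.
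\end{remark}

\section{Proof of the deficit estimates}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $z=S/(Na_*)$. By the strict convexity of $\tan$, we have $z\ge1$, with equality only if all $\alpha_i$ equal $\pi/N$. Applying \eqref{eq:geometry} to $P$ and to $R_N$, which have the same area, we see that $R_N$ has inradius $r\sqrt z$ and that $z=L(P)^2/L(R_N)^2$. Proposition \ref{prop:cells} and the bound $h(a_*)\ge a_*/16$ now give
\begin{align*}
\frac{T(R_N)-T(P)}{2r^4}
&\ge Nz^2h(a_*)-\sum_{i=1}^Nh(a_i)\\
&=\cD(P)+N(z^2-1)h(a_*)-\frac{Na_*}8(z-1)\\
&\ge\cD(P)+\frac{Na_*}{16}(z-1)^2 .
\end{align*}
This is \eqref{eq:main}.

Next let $\beta=\pi/N$, the mean of the $\alpha_i$. For $\alpha>0$,
\[
\alpha^5-\beta^5-5\beta^4(\alpha-\beta)
=(\alpha-\beta)^2(\alpha^3+2\alpha^2\beta+3\alpha\beta^2+4\beta^3)
\ge4\beta^3(\alpha-\beta)^2 .
\]
Jensen's inequality for the concave function in Theorem \ref{thm:concavity}, followed by this estimate and $\sum_i(\alpha_i-\beta)=0$, yields
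\[
\cD(P)\ge\frac1{480}\sum_{i=1}^N(\alpha_i^5-\beta^5)\ge\frac{\beta^3}{120}\sum_{i=1}^N(\alpha_i-\beta)^2 .
\]
This is \eqref{eq:angular}, and \eqref{eq:stability} follows because $\beta\ge\min J$.

Finally, if $\cD(P)=0$ or $z=1$, then all $\alpha_i$ equal $\pi/N$. In that case $P$ has equal angles and all its sides have length $2ra_*$, so it is regular. Conversely, a regular polygon has $\cD(P)=0$ and $z=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perimeter}]
In \eqref{eq:main}, use $\cD(P)\ge0$ and substitute $r^2=A/(Na_*z)$.
\end{proof}

\end{document}
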